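# Wrapping rules for arbitrary orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the half-supersymmetric single branes in the untwisted sector of every supersymmetric toroidal orbifold of the Type II theories to four dimensions, including non-abelian and asymmetric ones. For the Calabi-Yau orbifolds $T^6/\Gamma$ we derive a wrapping rule that holds for every dilaton scaling of the tension. Doublings are associated with the real irreducible components of the action of $\Gamma$, and $\mathbb Z_2\times\mathbb Z_2$ is the only point group for which the rules can be applied circle by circle. For any orbifold with $\mathcal N=2$ supersymmetry, we prove that the branes are those of $T^6/(\mathbb Z_2\times\mathbb Z_2)$ whose weights lie in a certain linear subspace. We classify the possible subspaces and obtain a closed formula for the number of branes. Finally, we carry out the counting for $\mathcal N=1$ and for $\mathcal N>2$.

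## 1 Introduction

BPS $p$-branes are among the few non-perturbative objects of string theory that can be classified from the low-energy theory. In maximal supergravity, the 1/2-BPS single branes correspond to the longest weights of the representations of the $(p+1)$-form potentials [1, 2]. With sixteen or eight supercharges the weights must also be real, a condition that for orthogonal groups takes the form of the light-cone rules [3, 4].

The string-frame tension of a brane scales as $g_S^\alpha$, with $\alpha$ a non-positive integer. For $\alpha\ge-3$, the number of branes on a torus follows from the ten-dimensional spectrum if on each circle one applies the wrapping rules [5]

$$
\begin{array}{c|cccc}
&\alpha=0&\alpha=-1&\alpha=-2&\alpha=-3\\ \hline
\text{wrapped}&\text{doubled}&\text{undoubled}&\text{undoubled}&\text{doubled}\\
\text{unwrapped}&\text{undoubled}&\text{undoubled}&\text{doubled}&\text{doubled}
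\end{array}\tag{1.1}
$$

These rules were extended to the orbifold limits of K3 in [3, 6]. Pradisi and Riccioni [7] then found that they reproduce the branes with $\alpha\ge-3$ on $T^6/(\mathbb Z_2\times\mathbb Z_2)$. Their counting averages over geometric and non-geometric T-dual orbifolds in the ratio $1:3$, and includes an extra factor $1/2$ for the space-filling branes with $\alpha=-2$. They left open the extension to other six-dimensional orbifolds and to fewer than eight supercharges.

The universal T-duality rule of [8] later led to wrapping rules for all $\alpha$ on $T^n$ and on $(T^4/\mathbb Z_2)\times T^n$ [9]. The space-filling branes that survive successive $\mathbb Z_2$ truncations, and the supersymmetry they preserve, were determined in [10, 11]. Orbifold projections of brane charges were also studied in [12], and the field contents of supersymmetric truncations in [13, 14]. To our knowledge, neither the wrapping rules nor the number of branes for each $\alpha$ is known for any other Calabi-Yau point group.

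In this paper we treat an arbitrary finite orbifold group. In the first part we derive the wrapping rule (3.7), valid for all $\alpha$ and all Calabi-Yau point groups. These include the 52 crystallographic groups classified in [15]. The ratio $1:3$ and the factor $1/2$ come out as special cases, and both depend on the orbifold. In the second part we allow any finite subgroup of the R-symmetry group $\mathrm{SU}(8)$ that preserves some supersymmetry, which covers asymmetric orbifolds and orientifolds. The result is eq. (4.3) for $\mathcal N=2$, and eqs. (5.2)–(5.4) in the other cases.

As in the light-cone rules, charges are treated as real and bound states are not counted. We consider only the untwisted sector, which is the one selected by those rules in [7].

Section 2 contains a general criterion for the branes that survive an orbifold projection. In section 3 we derive the wrapping rules on $T^6/\Gamma$. Section 4 deals with all orbifolds with $\mathcal N=2$, and section 5 with the other amounts of supersymmetry. We conclude in section 6.

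## 2 Single branes on orbifolds

### 2.1 Type II on $T^6$

We first collect what we need about the maximal theory. Write $\mathfrak e_{7(7)}=\mathfrak k\oplus\mathfrak p$, where $\mathfrak k=\mathfrak{su}(8)$ and $\mathfrak p$ is the space of self-dual 4-forms on $\mathbb C^8$. We normalise the invariant form so that roots have squared length 2, and use it to identify a maximal abelian subspace $\mathfrak h\subset\mathfrak p$ with its dual.

For $p=0,1,2,3$, the $p$-brane charges lie in $R_p=\mathbf{56},\mathbf{133},\mathbf{912},\mathbf{8645}$. A charge $Q$ describes a single brane if it is a non-zero multiple of a vector on the highest-weight orbit. Each longest weight $\lambda$ gives one such charge $Q_\lambda$, and

$$(\lambda,\lambda)=\ell_p\equiv\tfrac12(p^2+3).\tag{2.1}$$

The central charge $Z(Q)$ is the component of $Q$ in the $\mathbf{28},\mathbf{63},\mathbf{36},\mathbf{63}$ of $\mathrm{SU}(8)$, respectively. For a single brane it is proportional to a unitary $8\times8$ matrix, which is antisymmetric for $p=0$, symmetric for $p=2$ and Hermitian for odd $p$. The preserved supersymmetries satisfy $\Pi(Q)\epsilon=\epsilon$, where the involution $\Pi(Q)$ is the product of this unitary matrix with $\gamma_{0\ldots p}$, up to a fixed phase [2, 11, 16]. In particular,

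$$\Pi(kQ)=k\,\Pi(Q)\,k^{-1}\quad\text{for }k\in\mathrm{SU}(8),\qquad\Pi(-Q)=-\Pi(Q).\tag{2.2}$$

For $p\le2$, the involution anticommutes with $\gamma_{03}$.

When $\mathfrak h$ is spanned by the dilaton and the six radii, we write

$$\lambda=\tfrac12m\,\delta+\sum_{x=1}^6w_xe_x,\qquad m=\alpha+p+1,\qquad w_x=n_x-\tfrac n2,\qquad n=-\alpha.\tag{2.3}$$

Here $\delta$ is the root associated with the fundamental string, and the $e_x$ are orthonormal and orthogonal to $\delta$. The integer $n_x$ counts the occurrences of the index $x$ in the ten-dimensional potential, an upper index counting as $-1$. A T-duality along $x$ sends $n_x$ to $n-n_x$ [8], so it reverses the sign of $w_x$. The weight lattice imposes

$$\sum_xn_x\equiv p+1+n\ \ \text{(IIA)},\qquad\sum_xn_x\equiv p+1\ \ \text{(IIB)}\pmod 2.\tag{2.4}$$

The longest weights are the solutions of (2.1) and (2.4), apart from the 56 solutions with $p=3$ that are twice a weight of the $\mathbf{56}$. They are listed in table 1, and add up to the known numbers $56$, $126$, $576$ and $2016$.

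| $p$ | $\alpha$ | pattern of the $\lvert w_x\rvert$ | number for each $\alpha$ |
|---|---|---|---|
| 0 | $0,-2$ | $(1,0^5)$ | 12 |
| 0 | $-1$ | $(\frac12^6)$ | 32 |
| 1 | $0,-4$ | $(0^6)$ | 1 |
| 1 | $-1,-3$ | $(\frac12^6)$ | 32 |
| 1 | $-2$ | $(1^2,0^4)$ | 60 |
| 2 | $-1,-5$ | $(\frac12^6)$ | 32 |
| 2 | $-2,-4$ | $(1^3,0^3)$ | 160 |
| 2 | $-3$ | $(\frac32,\frac12^5)$ | 192 |
| 3 | $-1,-7$ | $(\frac12^6)$ | 32 |
| 3 | $-2,-6$ | $(1^4,0^2)$ | 240 |
| 3 | $-3,-5$ | $(\frac32^2,\frac12^4)$ | 480 |
| 3 | $-4$ | $(2,1^2,0^3)$ | 480 |
| 3 | $-4$ | $(1^6)$ | 32 |

*Table 1: The families of branes on $T^6$, with exponents denoting repetitions. If a pattern has a zero entry, all signs occur. Otherwise half of the sign choices occur in IIA and the other half in IIB. For $(1^6)$ the number of positive entries is even in IIB.*

### 2.2 The orbifold projection

At a fixed point in moduli space, the orbifold group acts on the massless fields through a finite group $\Gamma\subset\mathrm{SU}(8)$. We denote invariant subspaces with a superscript $\Gamma$, and split $\mathbb C^8=U\oplus W$, where $U=(\mathbb C^8)^\Gamma$ has dimension $\mathcal N\ge1$. Let $\Sigma$ be the corresponding space of $4\mathcal N$ unbroken supersymmetries.

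We call a single-brane charge *admissible* if it is $\Gamma$-invariant and preserves exactly half of $\Sigma$. As in the maximal theory, such charges form continuous orbits. To count them we choose a maximal abelian subspace $\mathfrak a\subset\mathfrak p^\Gamma$. The *branes of the orbifold* are the admissible eigenvectors of $\mathfrak a$, up to scale.

All choices of $\mathfrak a$ are conjugate under $\exp\mathfrak k^\Gamma$, and every element of $\mathfrak p^\Gamma$ is conjugate to an element of $\mathfrak a$ [17]. The number of branes therefore does not depend on the choice. For perturbative orbifolds we take $\delta\in\mathfrak a$, so that each brane has a definite $\alpha$.

Extend $\mathfrak a$ to any maximal abelian $\mathfrak h\subset\mathfrak p$. We want to show that every admissible charge is conjugate to a brane, and that the branes are exactly the $Q_\lambda$ with

$$\lambda\in\mathfrak a,\qquad\Pi(Q_\lambda)\Sigma=\Sigma,\qquad\mathrm{tr}_\Sigma\,\Pi(Q_\lambda)=0.\tag{2.5}$$

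We use the standard moment map [18]. Choose a scalar product on $R_p$ for which $\mathfrak p$ acts symmetrically and $\mathfrak k$ antisymmetrically, and define $\mu(Q)\in\mathfrak p$ by

$$(\mu(Q),X)=\frac{\langle XQ,Q\rangle}{\langle Q,Q\rangle},\qquad X\in\mathfrak p.\tag{2.6}$$

This map is $\mathrm{SU}(8)$-covariant, and $\mu(Q_\lambda)=\lambda$. By the Cauchy-Schwarz inequality, the largest eigenvalue of $\lambda$ on $R_p$ is $\ell_p$, and its eigenspace is $\mathbb RQ_\lambda$. By the Iwasawa decomposition, any single-brane charge is a multiple of $kQ_\lambda$ for some $k\in\mathrm{SU}(8)$. Hence any single-brane charge $Q$ spans the top eigenspace of $\mu(Q)$.

If $Q$ is admissible, then $\mu(Q)\in\mathfrak p^\Gamma$. After a rotation in $\exp\mathfrak k^\Gamma$ we have $\mu(Q)\in\mathfrak a$. The top eigenspace of $\mu(Q)$ is then preserved by $\mathfrak h$, so $Q\propto Q_\lambda$ with $\lambda=\mu(Q)\in\mathfrak a$.

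No rotation is needed if $Q$ is already an eigenvector of $\mathfrak a$. In that case $\langle[X,Y]Q,Q\rangle=0$ for all $X\in\mathfrak a$ and $Y\in\mathfrak k$. This says that $\mu(Q)$ commutes with $\mathfrak a$, and by maximality it belongs to $\mathfrak a$.

Conversely, let $\lambda\in\mathfrak a$ be a longest weight. Each $g\in\Gamma$ commutes with $\lambda$, so $gQ_\lambda=\chi(g)Q_\lambda$ with $\chi(g)=\pm1$. For $\epsilon\in\Sigma$, eq. (2.2) gives

$$g\,\Pi(Q_\lambda)\epsilon=\chi(g)\,\Pi(Q_\lambda)\epsilon.$$

Thus $Q_\lambda$ is invariant precisely when $\Pi(Q_\lambda)$ preserves $\Sigma$. It is then 1/2-BPS precisely when the trace on $\Sigma$ vanishes. This proves (2.5).

We will use two consequences.

1. The conditions (2.5) depend on $\Gamma$ only through $\mathfrak a$ and $U$. If a second group has the same $U$ and fixes all of $\mathfrak h$, the branes of $\Gamma$ are the branes of the second group whose weights lie in $\mathfrak a$.
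2. For $p\le2$ the trace condition is automatic, because $\gamma_{03}$ preserves $\Sigma$. The weights of $\mathfrak a$ are orthogonal projections of those of $\mathfrak h$. Hence for $p\le2$ the branes correspond to the $\mathfrak a$-weights of $R_p^\Gamma$ of squared length $\ell_p$.

In the language of [4], the branes are real longest weights of the untwisted theory that have the same length as in the maximal theory.

## 3 Type II on the orbifolds $T^6/\Gamma$

In this section $\Gamma\subset\mathrm{SU}(3)$ acts on the coordinates $z_k=x_k+iy_k$, $k=1,2,3$, and fixes no non-zero vector. Then $\mathcal N=2$, and $U$ is the space of $\mathrm{SU}(3)$ singlets.

### 3.1 The weights of $T^6/(\mathbb Z_2\times\mathbb Z_2)$

Let $\Gamma_0$ be the diagonal $\mathbb Z_2\times\mathbb Z_2$. Its branes are known [7, 11], and we rederive them in the form needed later. Define

$$s_k=w_{x_k}+w_{y_k},\qquad t_k=w_{x_k}-w_{y_k},\qquad(\xi;\eta)=\begin{cases}(s;\,m,t)&\text{IIA}\\(t;\,m,s)&\text{IIB,}\end{cases}\tag{3.1}$$

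so that $\xi\in\mathbb Z^3$, $\eta\in\mathbb Z^4$ and $(\lambda,\lambda)=\frac12(\xi^2+\eta^2)$.

A component is invariant when $n_{x_k}+n_{y_k}$ has the same parity for all $k$. Since $t_k\equiv s_k+n$ mod 2, this condition and (2.4) are together equivalent to

$$\xi_1\equiv\xi_2\equiv\xi_3\equiv p+1,\qquad\eta_0\equiv\eta_1\equiv\eta_2\equiv\eta_3\pmod 2.\tag{3.2}$$

We must solve $\xi^2+\eta^2=p^2+3$ with these parities. For $p=1$ the solutions are the roots of $\mathfrak{sl}(2,\mathbb R)^3\oplus\mathfrak{so}(4,4)$, where the 24 vectors with $\eta^2=4$ form the root system $D_4$. We claim that, up to signs and permutations of the entries of $\xi$, the complete list of branes is

$$
\begin{array}{ll}
p=0:&\xi=(1,1,1),\ \eta=0;\\
p=1:&\xi=(2,0,0),\ \eta=0\quad\text{or}\quad\xi=0,\ \eta^2=4;\\
p=2:&\xi=(1,1,1),\ \eta^2=4;\\
p=3:&\xi=(2,2,0),\ \eta^2=4\quad\text{or}\quad\xi=0,\ \eta^2=12.
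\end{array}\tag{3.3}
$$

For $p\le2$ these are all the solutions. For $p=3$ there are two more kinds. The first, $\xi=(2,2,2)$ with $\eta=0$, is twice a weight of the $\mathbf{56}$ and is discarded. The second is $\xi=(2,0,0)$ with $\eta^2=8$. It remains to check the trace condition.

For a root $\beta$ of $D_4$, let $K_\beta=E_\beta-E_{-\beta}\in\mathfrak k^{\Gamma_0}$. The element $\exp(\pi K_\beta)$ preserves $\Sigma$ and multiplies $Q_\lambda$ by $(-1)^{(\lambda,\beta)}$. By (2.2), the trace vanishes whenever $(\lambda,\beta)$ is odd for some $\beta$.

If $\eta^2=4$ or $12$, then $\eta$ is of the form $(2,0,0,0)$, $(2,2,2,0)$, $(1,1,1,1)$ or $(3,1,1,1)$. The root $(1,1,1,1)$ gives an odd product in the first two cases, and $(2,0,0,0)$ does so in the last two. The odd product also shows that $\lambda$ is not twice a weight, so all these solutions are branes.

If $\eta^2=8$, then $\eta$ is of the form $(2,2,0,0)$. It is orthogonal to the $A_2$ generated by $(0,0,2,0)$ and $(1,-1,-1,-1)$. For a longest weight $\lambda$, the corresponding $K_\beta$ annihilate $Q_\lambda$ and generate an $\mathfrak{so}(3)$. Each $K_\beta$ is invertible on $\mathbb C^8$, being proportional to the central charge of a 1-brane, so $U$ is a doublet. By Schur's lemma $Z(Q_\lambda)$ is a multiple of the identity on $U$, and the charge preserves all of $\Sigma$ or none of it. This proves (3.3).

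By (3.1), the longest weights removed in the last step have the pattern $(1^4,0^2)$ or $(2,1^2,0^3)$. Comparing them with (3.3), an invariant component with one of these patterns is 1/2-BPS precisely when

$$\prod_{x:\ |w_x|=1}w_x=\begin{cases}-1&\text{for }(2,1^2,0^3)\text{ in IIB,}\\+1&\text{otherwise.}\end{cases}\tag{3.4}$$

### 3.2 Blocks and T-dual orbifolds

For general $\Gamma$, decompose $\mathbb R^6=V_1\oplus\cdots\oplus V_r$ into real irreducible representations, which we call *blocks*. Let $d_i=\dim V_i$, and let $\varepsilon_i(g)=\pm1$ be the determinant of $g$ on $V_i$.

A complex irreducible constituent of $\mathbb C^3$ splits into two blocks $V\oplus iV$ if it is the complexification of a real representation $V$. Otherwise it is a single block. We can therefore choose the $z_k$ so that each block is spanned by coordinate axes.

We now show that one can take

$$\mathfrak a=\{\lambda:\ w_x\text{ is constant on each block}\}.\tag{3.5}$$

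The elements of $\mathfrak p$ that commute with $\delta$ are spanned by $\delta$ and by the $6\times6$ matrices describing fluctuations of $G+B$. Two such matrices $X,Y$ commute in $\mathfrak{so}(6,6)$ precisely when $XY^T$ and $X^TY$ are symmetric. The space (3.5) is spanned by $\delta$ and the projectors $P_i$ on the blocks, so it is abelian and lies in $\mathfrak p^\Gamma$. If $X$ commutes with every $P_i$ in this sense, it preserves each block and is symmetric on it. If $X$ is also invariant, irreducibility makes it a scalar on each block. Hence (3.5) is maximal.

By consequence 1 of section 2.2, the branes of $\Gamma$ are the weights (3.3) that are constant on blocks. On any component with $n_x=n_i$ along $V_i$, the group acts by the character

$$\prod_i\varepsilon_i^{\,n_i}.\tag{3.6}$$

The branes are thus the components in table 1 that are constant on blocks, have trivial character (3.6), and obey (3.4) where it applies.

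For $S\subset\{1,\ldots,r\}$, we call *frame $S$* the description obtained by T-dualising all the directions of the blocks in $S$. This exchanges IIA and IIB when $\sum_{i\in S}d_i$ is odd. It replaces $n_i$ by $n-n_i$ for $i\in S$, and so multiplies (3.6) by $\varepsilon_S^{\,n}$, where $\varepsilon_S=\prod_{i\in S}\varepsilon_i$. In frame $S$, the elements with $\varepsilon_S(g)=-1$ are therefore accompanied by $(-1)^{F_L}$. The frame is geometric if $\varepsilon_S$ is trivial, and non-geometric otherwise.

The map $S\mapsto\varepsilon_S$ is a homomorphism from $\mathbb Z_2^r$ onto the group $E$ generated by the $\varepsilon_i$. The fraction of geometric frames is thus $1/|E|$. For $\Gamma_0$ one has $|E|=4$, which gives the ratio $1:3$ of [7].

### 3.3 Wrapping rules of Type II on $T^6/\Gamma$

Fix $p$, $\alpha$ and a pattern in table 1. A *wrapping* $u=(u_1,\ldots,u_r)$ is an assignment of the entries of the pattern to the six directions which takes the constant value $u_i$ on $V_i$. Its *representative* is the component with $w=-u$. For the NS5-brane, for example, $u_i=0$ on wrapped blocks and $u_i=1$ on unwrapped ones. For the 7-brane with $\alpha=-3$ the two values are $\frac12$ and $\frac32$.

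Let $b(u)$ be the number of blocks with $u_i\neq0$. Let $\mathcal C_S$ be the set of wrappings whose representative exists in the maximal theory of frame $S$ and is invariant in that frame, that is

$$\varepsilon_S^{\,n}\prod_i\varepsilon_i^{\,n/2-u_i}=1.$$

The number of branes in the family is then

$$\boxed{\ N=\frac1{2^r}\sum_S\ \sum_{u\in\mathcal C_S}\kappa(u)\,2^{\,b(u)}\ }\tag{3.7}$$

Here $\kappa=1$, with two exceptions:

- $\kappa=\frac12$ for the patterns $(1^4,0^2)$ and $(2,1^2,0^3)$, if some block with $u_i=1$ has odd dimension;
- $\kappa=0$ for the pattern $(2,1^2,0^3)$, if there is no such block and the original theory is IIB.

To prove (3.7), note that any $w$ with the given pattern that is constant on blocks determines a unique $u$. It is obtained from $-u$ by exactly $2^{r-b(u)}$ of the T-dualities $S$. By section 3.2, it is an invariant longest weight of the original theory precisely when $u\in\mathcal C_S$. The number of invariant components is therefore (3.7) with $\kappa=1$.

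For the two patterns subject to (3.4), $\mathcal C_S$ does not depend on $S$, since $n$ is even and the pattern has a zero entry. If a block with $u_i=1$ has odd dimension, dualising it reverses the product in (3.4), so half of the components survive. Otherwise the product is always $+1$. This gives the stated values of $\kappa$ and completes the proof.

For $\Gamma_0$ every block is a circle, and (3.7) reproduces the counting of [7] for $\alpha\ge-3$. It also gives the remaining entries of table 8 of that paper.

- **$\alpha=-4$.** There are one 1-brane and $8\times2^3=64$ 2-branes. The patterns $(1^6)$ and $(2,1^2,0^3)$ give $\frac12\times2^6=32$ and $12\times\frac12\times2^3=48$ 3-branes.
- **$\alpha=-5,-7$.** Each wrapping is allowed in one eighth of the frames, and contributes 8 branes. This gives 8 2-branes and $15\times8=120$ 3-branes with $\alpha=-5$, and 8 3-branes with $\alpha=-7$.
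- **$\alpha=-6$.** There are $3\times\frac12\times2^4=24$ 3-branes.

As a new example, take IIA on $T^6/\mathbb Z_4$, with generator $\mathrm{diag}(i,i,-1)$. The blocks are two planes and two lines, and the generator reverses the orientation of each line. Eight frames are geometric IIA orbifolds and eight are non-geometric IIB orbifolds.

- **$\alpha=0$.** Only the fundamental string survives.
- **$\alpha=-1$.** The representative is the unwrapped D$p$-brane, which requires a geometric frame. One finds 8 0-branes and 8 2-branes.
- **$\alpha=-2$.** An NS5-brane transverse to one of the planes, or to both lines, gives $2+2+2^2=8$ 1-branes. Wrapping it on these same directions gives $\frac12 2^3+\frac12 2^3+2^2=12$ 3-branes. The last term is not halved.
- **$\alpha=-3$.** The 7-brane exists only in the non-geometric frames, where it can wrap two 5-cycles. This gives $\frac12\times2\times2^4=16$ 2-branes.
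- **$\alpha\le-4$.** There are one 1-brane and $8+16$ 3-branes with $\alpha=-4$, 8 2-branes with $\alpha=-5$, and 12 3-branes with $\alpha=-6$.

## 4 General orbifolds with $\mathcal N=2$

We now allow any finite $\Gamma\subset\mathrm{SU}(8)$ with $\dim U=2$. We first show that its branes still form a subset of (3.3), and then determine which subsets can occur.

### 4.1 Vector and hypermultiplet sectors

After a conjugation, $U$ is the same as for $\Gamma_0$. Then $\Gamma\subset\mathrm{SU}(W)$ and $W^\Gamma=0$. We split $\mathfrak p=\mathfrak p_V\oplus\mathfrak p_H$, where $\mathfrak p_V$ consists of $\Lambda^2U\otimes\Lambda^2W$ and its conjugate, and $\mathfrak p_H$ is the real form of $U\otimes\Lambda^3W$. These two spaces generate $\mathfrak{so}^*(12)$ and $\mathfrak e_{6(2)}$ [13], whose real ranks are 3 and 4.

The bracket $[\mathfrak p_V,\mathfrak p_H]$ lies in the part of $\mathfrak{su}(8)$ that mixes $U$ with $W$, which contains no invariants. Hence $\mathfrak p_V^\Gamma$ and $\mathfrak p_H^\Gamma$ commute, and

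$$\mathfrak a=\mathfrak a_V\oplus\mathfrak a_H.\tag{4.1}$$

For $\Gamma_0$, the space $W$ is the sum of three two-dimensional eigenspaces $W_k$, and $\Lambda^2U\otimes\Lambda^2W_k$ is the non-compact part of the $k$-th $\mathfrak{sl}(2,\mathbb R)$. The space $\mathfrak h_V$ of the $\xi$'s thus lies in $\mathfrak p_V$, and the space $\mathfrak h_H$ of the $\eta$'s lies in $\mathfrak p_H$. Their dimensions equal the two real ranks, so both are maximal abelian.

A rotation in $\mathrm U(6)\subset\mathrm{SO}^*(12)$ brings $\mathfrak a_V$ inside $\mathfrak h_V$. The centraliser of $\mathfrak a_V$ in $\mathfrak e_{6(2)}$ is then a reductive algebra containing both $\mathfrak a_H$ and $\mathfrak h_H$. A rotation in its compact part brings $\mathfrak a_H$ inside $\mathfrak h_H$ and leaves $\mathfrak a_V$ fixed. Both rotations preserve $U$. By consequence 1 of section 2.2, **the branes of any $\mathcal N=2$ orbifold are the weights (3.3) with $\xi\in\mathfrak a_V$ and $\eta\in\mathfrak a_H$.**

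Consider first the vector sector. We claim that, up to signs and permutations, $\mathfrak a_V$ is one of the five subspaces $L_\sigma$ in table 2.

| type $\sigma$ | $L_\sigma$ | $c_1$ | $c_2$ | $c_3$ | $c_4$ |
|---|---|---|---|---|---|
| 111 | $(x,y,z)$ | 8 | 6 | 12 | 24 |
| 21 | $(x,x,y)$ | 4 | 2 | 2 | 4 |
| 3 | $(x,x,x)$ | 2 | 0 | 0 | 0 |
| 1 | $(0,0,x)$ | 0 | 2 | 0 | 0 |
| 0 | $(0,0,0)$ | 0 | 0 | 0 | 0 |

*Table 2: The five types. The numbers $c_1,\ldots,c_4$ count the signed permutations of $(1,1,1)$, $(2,0,0)$, $(2,2,0)$ and $(3,1,1)$ that lie in $L_\sigma$.*

An element of $\mathfrak h_V$ is a 2-form $\omega=\sum_k\xi_k\omega_k$, with $\omega_k$ a unit area form on $W_k$. By maximality, $\mathfrak a_V$ contains every invariant form of this kind. If $\Gamma$ fixes $\omega$, it preserves the eigenspaces of $\omega\omega^\dagger$. It therefore fixes each partial sum of the terms with equal $|\xi_k|$.

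Applying this to a generic $\omega\in\mathfrak a_V$, we see that $\mathfrak a_V$ is defined by equations of the form $\xi_j=\pm\xi_k$ and $\xi_k=0$. Suppose that exactly one coordinate, say $\xi_3$, vanished identically. Then $\Gamma$ would preserve $W_3$ and the volume form $\omega\wedge\omega$ of $W_1\oplus W_2$. Having unit determinant, it would also fix $\omega_3$, which is a contradiction. Only the subspaces in table 2 remain.

We next turn to the hypermultiplet sector, assuming $\mathfrak p_H^\Gamma\ne0$. The algebra $\mathfrak e_{6(2)}^\Gamma$ contains $\mathfrak{su}(U)$. Under it, the algebra decomposes into one triplet, doublets that fill $\mathfrak p_H^\Gamma$, and singlets. Since there is only one triplet, $\mathfrak{su}(U)$ lies in a single simple ideal of the complexification. This ideal contains all the doublets, and $\mathfrak{su}(U)$ corresponds to its highest root.

The ideal therefore defines one of Wolf's quaternionic symmetric spaces [19]. Its long roots have squared length 2, because $\mathfrak{su}(U)$ also corresponds to a root of $E_7$. Wolf's list and the standard restricted root systems [17] give the following possibilities.

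| algebra | restricted roots of squared length 2 | type $\tau$ |
|---|---|---|
| $\mathfrak{so}(4,k)$ with $k\ge4$, $\mathfrak f_{4(4)}$, $\mathfrak e_{6(2)}$ | $D_4$ | 111 |
| $\mathfrak{so}(4,3)$ | $A_3$ | 21 |
| $\mathfrak g_{2(2)}$ | $A_2$ | 3 |
| $\mathfrak{su}(2,k)$ with $k\ge2$ | $A_1+A_1$ | 1 |
| $\mathfrak{su}(2,1)$ | $A_1$ | 0 |
| $\mathfrak{sp}(1,k)$ | none | $*$ |

*Table 3: The hypermultiplet sectors. The case $\mathfrak p_H^\Gamma=0$ is also assigned type $*$.*

In the first five rows, the listed roots span $\mathfrak a_H$. They are 1-branes, by consequence 2 of section 2.2, and so form a subsystem of $D_4$. Each of these subsystems, together with a chosen root in it, is unique up to automorphisms of $D_4$. Such automorphisms preserve the list (3.3). For the purpose of counting we can therefore take

$$\mathfrak a_H=\{\eta:\ (\eta_1,\eta_2,\eta_3)\in L_\tau\},\tag{4.2}$$

with the chosen root along $\eta_0$. Indeed, this space contains $2+2c_1+c_2=24,12,6,4,2$ roots in the five cases.

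For $\mathfrak{sp}(1,k)$, the space $\mathfrak a_H$ is a line spanned by a restricted root of squared length 1. Its coroot has integer eigenvalues in every representation, so it is a vector of squared length 4 in the $E_7$ root lattice. Neither $2/4$ nor $6/4$ is the square of a rational number, so the line contains no lattice vector of squared length 2 or 6. Thus for type $*$ every brane has $\eta=0$.

### 4.2 The number of branes

Let $B_p$ be the number of $p$-branes, and let $A_i=c_i(\sigma)$. Let $H$ and $H'$ count the vectors $\eta\in\mathfrak a_H$ that obey (3.2) and have $\eta^2=4$ and $\eta^2=12$, respectively. From (3.3),

$$\boxed{\ B_0=A_1,\qquad B_1=A_2+H,\qquad B_2=A_1H,\qquad B_3=A_3H+H'\ }\tag{4.3}$$

For $\tau=*$ one has $H=H'=0$. In the other cases we sort the vectors in (4.2) by the value of $\eta_0$. With $[k]=q^k+q^{-k}$, we find

$$H=[2]+c_1(\tau)[1]+c_2(\tau),\qquad H'=c_1(\tau)[3]+c_3(\tau)[2]+c_4(\tau)[1]+c_1(\tau).\tag{4.4}$$

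At $q=1$, these formulae give the total number of branes of any $\mathcal N=2$ orbifold.

For a perturbative orbifold, symmetric or asymmetric, $\Gamma\subset\mathrm{Spin}(6)\times\mathrm{Spin}(6)$ and $\delta$ is one of the 1-branes. If $\delta\in\mathfrak a_H$, we take it along $\eta_0$. Then (4.3) and (4.4) give the generating function

$$B_p(q)=\sum_{p\text{-branes}}q^{\,\alpha+p+1}.$$

If instead $\delta\in\mathfrak a_V$, then $\sigma$ is 111, 21 or 1, and we take $\delta$ along $\xi_3$. The generating function is again (4.3), with $H$ and $H'$ evaluated at $q=1$ and with

$$A_1=\tfrac12c_1[1],\qquad A_2=[2]+c_2-2,\qquad A_3=(c_2-2)[2]+c_3-2c_2+4,\tag{4.5}$$

where $c_i=c_i(\sigma)$. For $\sigma=\tau=111$, the two positions of the dilaton give the Type II and the Heterotic spectra in tables 8 and 7 of [7].

We can now list all the Calabi-Yau cases. By (3.5), $s_k$ is constant on each complex constituent of $\mathbb C^3$. Likewise, $t_k$ is constant on each constituent of real type and vanishes on the others. Let $K$ and $C$ be the types of the subspaces of $s$ and of $t$. Then $(\sigma,\tau)=(K,C)$ in IIA and $(\sigma,\tau)=(C,K)$ in IIB.

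If constituents of total dimension two are real, the unit determinant makes the remaining one real as well. This leaves the eight classes in table 4.

| blocks | examples | $(K,C)$ | geometric fraction | IIA | IIB |
|---|---|---|---|---|---|
| $1^6$ | $\mathbb Z_2\times\mathbb Z_2$ | (111, 111) | 1/4 | 8, 30, 192, 384 | 8, 30, 192, 384 |
| $2,2,1,1$ | $\mathbb Z_4$, $\mathbb Z_2\times\mathbb Z_4$ | (111, 1) | 1/2 | 8, 10, 32, 48 | 0, 26, 0, 96 |
| $2,2,2$ | $\mathbb Z_3$, $\mathbb Z_7$, $\mathbb Z_3\times\mathbb Z_3$ | (111, 0) | 1 | 8, 8, 16, 24 | 0, 24, 0, 96 |
| $2,2,1,1$ | non-abelian dihedral | (21, 21) | 1/2 | 4, 14, 48, 48 | 4, 14, 48, 48 |
| $4,1,1$ | $\mathrm{GL}(2,3)$ | (21, 1) | 1/2 | 4, 6, 16, 8 | 0, 14, 0, 24 |
| $4,2$ | $\mathbb Z_3\times S_3$ | (21, 0) | 1 | 4, 4, 8, 4 | 0, 12, 0, 24 |
| $3,3$ | tetrahedral, octahedral | (3, 3) | 1 | 2, 6, 12, 6 | 2, 6, 12, 6 |
| $6$ | $\Delta(27)$ | (3, 0) | 1 | 2, 2, 4, 0 | 0, 6, 0, 6 |

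*Table 4: The branes of all Calabi-Yau orbifolds $T^6/\Gamma$. The last two columns give $B_0,B_1,B_2,B_3$ at $q=1$.*

As a check, for IIA on $T^6/\mathbb Z_4$ eq. (4.3) gives

$$B_0=8,\qquad B_1=[2]+8,\qquad B_2=8[2]+16,\qquad B_3=12[2]+24,$$

in agreement with section 3.3.

We can also see that the use of blocks is necessary. Applied circle by circle to the bulk 4-cycles, the rules (1.1) would predict $4h_{11}$ 1-branes with $\alpha=-2$, where $h_{11}$ is the untwisted Hodge number. This is at least 12, 8 and 4 for $K=111$, $21$ and $3$, respectively. The actual number is $c_2(K)+c_2(C)$, which is strictly smaller in every row of table 4 except the first.

## 5 Orbifolds with $\mathcal N\neq2$

By (2.5), the central charge of a brane restricts to a multiple of a unitary matrix on $U$. This matrix is antisymmetric for $p=0$, and Hermitian and traceless for $p=3$. Neither is possible in odd dimension, so $B_0=B_3=0$ for odd $\mathcal N$.

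### 5.1 Four supercharges

Let $\zeta$ span $U$, and let $J=\frac12\mathrm{diag}(7,-1,\ldots,-1)$, with the first entry along $\zeta$. On $\mathfrak{sl}(8,\mathbb C)$ the invariant form is the trace form, so $(J,J)=14$. The element $iJ$ is central in $\mathfrak k^\Gamma$, and $J$ has eigenvalues $\pm2$ on $\mathfrak p_{\mathbb C}$. The scalar manifold is therefore a Hermitian symmetric space of non-compact type. Let $\rho$ be its rank.

We use two classical facts about such spaces [20].

- There are $\rho$ commuting $\mathfrak{sl}(2,\mathbb R)$ subalgebras, whose non-compact parts are complex lines in $\mathfrak p^\Gamma$ and whose standard non-compact Cartan generators $X_i$ span $\mathfrak a$.
- If $\gamma_i(X_j)=2\delta_{ij}$, the restricted roots are the $\pm\gamma_i$, possibly together with vectors $\frac12(\pm\gamma_i\pm\gamma_j)$ and $\pm\frac12\gamma_i$.

Write $(X_i,X_i)=2k_i$, where the positive integer $k_i$ is the Dynkin index of the $i$-th subalgebra. On the corresponding product of half-planes, the Kähler potential is $-\sum_ik_i\log\mathrm{Im}\,T_i$.

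Let $j_i\in i\mathfrak k^\Gamma$ be the standard compact Cartan generator of the $i$-th subalgebra, with the sign for which $J-j_i$ commutes with that subalgebra. Since $j_i$ is a commutator within it, $(J,j_i)=(j_i,j_i)=2k_i$. The $j_i$ are mutually orthogonal, and Bessel's inequality gives

$$\sum_ik_i\le7.\tag{5.1}$$

This bound is familiar from the seven-disk models and from the study of axionic strings [21]. We want to show that the $k_i$ determine the branes:

$$B_1=2\,\#\{i:k_i=1\},\qquad B_2=\begin{cases}2^\rho&\text{if }\sum_ik_i=7,\\0&\text{otherwise.}\end{cases}\tag{5.2}$$

The first formula holds because $(\gamma_i,\gamma_i)=2/k_i$, while all the other restricted roots have squared length at most 1.

For the second, consider the invariant vector $\psi=\zeta\otimes\zeta$ in the $\mathbf{36}$ of the complexified $\mathbf{912}$. It has $J=7$, which is the largest value allowed by the Cauchy-Schwarz inequality, since $14\,\ell_2=49$. It is therefore a highest-weight vector for each $\mathfrak{sl}(2)$. The relation $\mathrm{tr}(Jj_i)=2k_i$ gives $j_i\zeta=\frac12k_i\zeta$, so $j_i\psi=k_i\psi$.

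Thus $\psi$ generates a module $M$ of $\Gamma$-invariant vectors, with spins $k_i/2$. Its $\mathfrak a$-weights have $\lambda(X_i)=m_i$ with $|m_i|\le k_i$, and

$$(\lambda,\lambda)=\sum_i\frac{m_i^2}{2k_i}\le\frac12\sum_ik_i\le\frac72.$$

The value $\ell_2=\frac72$ is reached only if $\sum_ik_i=7$, and then exactly by the $2^\rho$ weights with $m_i=\pm k_i$. These are branes by consequence 2 of section 2.2.

Conversely, the central charge of a 2-brane $Q_\lambda$ does not vanish on $U$. Hence $Q_\lambda$ is not orthogonal to $\psi$, and $\lambda$ is a weight of $M$. This proves (5.2).

For the $\mathbb Z_2\times\mathbb Z_2$ orientifold, all seven $k_i$ equal 1. The resulting 128 domain walls match the 128 fluxes listed in [10].

### 5.2 More than eight supercharges

The case $\mathcal N=7$ is excluded by the unit determinant, and $\mathcal N=8$ is the torus.

For $\mathcal N=4$ we can take $U$ to be the space fixed by $(-1)^{F_L}$. The R-R scalars are projected out, and $\Gamma$ lies in one $\mathrm{Spin}(6)$ factor. If it fixes $n_V$ directions of the vector representation, then $\mathfrak a$ is defined by $w_x=0$ for $x>n_V$. The components invariant under $(-1)^{F_L}$ are those with even $\alpha$.

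For $p=3$ we repeat the argument of section 3.1. The patterns $(1^4,0^2)$ and $(2,1^2,0^3)$ have an odd product with some root $e_x+e_y$, and are 1/2-BPS. A weight with pattern $(1^6)$ is orthogonal to an $A_5$, whose $\mathfrak{so}(6)$ acts irreducibly on $U$, and is excluded. Hence

$$B_0=4n_V,\quad B_1=2+4\binom{n_V}2,\quad B_2=16\binom{n_V}3,\quad B_3=24\binom{n_V}3+32\binom{n_V}4,\tag{5.3}$$

as the light-cone rules of [3] also give.

For $\mathcal N=3,5,6$, supersymmetry fixes the scalar manifold [13]. Its isometry algebra is $\mathfrak{su}(3,n_V)$, $\mathfrak{su}(5,1)$ or $\mathfrak{so}^*(12)$, of real rank $\rho=\min(3,n_V)$, $1$ or $3$, where $n_V$ is the number of vector multiplets. For $\rho>0$ its roots have squared length 2, since they include those of $\mathfrak{su}(U)$. The restricted roots of this length form $\rho$ orthogonal pairs $\pm\gamma_i$, which are the 1-branes.

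Any brane has $\lambda=\frac12\sum_im_i\gamma_i$, with integer $m_i$ and $\sum_im_i^2=p^2+3$. Since 7 is not a sum of three squares, there are no 2-branes. For $\mathcal N=6$, the eight vectors with $m_i=\pm1$ occur in the $\mathbf{32}$ of electric and magnetic charges. The only solutions for $p=3$ are their doubles, which are not branes. Therefore

$$(B_0,B_1,B_2,B_3)=\begin{cases}(0,\,2\min(3,n_V),\,0,\,0)&\mathcal N=3\\(0,2,0,0)&\mathcal N=5\\(8,6,0,0)&\mathcal N=6.\end{cases}\tag{5.4}$$

## 6 Conclusions

We have determined the untwisted 1/2-BPS single branes of all supersymmetric four-dimensional toroidal orbifolds of the Type II theories. On a Calabi-Yau orbifold, their number is given for every $\alpha$ by the average (3.7) over T-dual frames. The proposal of [7] to include the non-geometric frames is thus correct in general, provided that T-dualities and doublings are associated with the irreducible blocks of the point group. The weight of the geometric frames is fixed by the orientation characters of the blocks. The halving of space-filling branes is fixed by the parity of their dimensions.

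The $\mathbb Z_2\times\mathbb Z_2$ model plays a universal role, since the branes of any $\mathcal N=2$ orbifold form a linear section of its spectrum. The counting depends only on one of five vector types and one of six hypermultiplet types. We have not determined which of the pairs absent from table 4 are realised by consistent string vacua.

Two questions lie outside this analysis. Twisted sectors can increase the real rank of the symmetry group, as happens for K3, where fractional branes enter the counting [6]. Moreover, for point groups such as $\mathbb Z_7$ the blocks are not subtori, so that quantisation of the charges imposes further conditions. It would be interesting to include both effects in the criterion (2.5).
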